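\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{{\cal A}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\proof}{\noindent{\bf Proof.~}}
\newcommand{\qed}{~~\mbox{$\Box$}}

\begin{document}

\title{A short proof of Yuzvinsky's theorem on minimal resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Every monomial ideal of a polynomial ring $S$ is resolved by its Taylor
complex \cite{Ta}, and its Betti numbers can be read from the lattice of
least common multiples of the generators \cite{GPW}. The Taylor complex
$\tilde K$ is also defined for arbitrary homogeneous generators of an ideal
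$I$. Yuzvinsky found the condition on the lattice under which $\tilde K$ is
acyclic \cite[Theorem 2.4]{Yu}. His main result \cite[Theorem 4.3]{Yu} says
that under this condition an explicit subcomplex $\tilde M\subset\tilde K$,
built from splittings of complexes of vector spaces, is a minimal resolution
of $S/I$.

The original proof constructs $\tilde M$ by induction on the lattice,
computes $\tilde K/\tilde M$ modulo the variables, and lifts exactness back
to $S$. Tchernev \cite{Tc} obtains $\tilde M$ as the stable image of the
iterates of a chain map. Related minimal resolutions come from Wall
complexes \cite{EMO}, consecutive cancellations \cite{Ch}, and the
homological perturbation lemma (see \cite{Ha} for a recent instance).

In this note we show that $\tilde M$ is the set of solutions of two linear
equations, $\beta x=0$ and $\beta dx=0$, where $\beta$ is a projection given
by the splittings. That $\tilde M$ is a complex, that it has the homology of
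$\tilde K$, and that it is minimal are then checked directly, in a few lines
altogether (Theorem \ref{minimal}). The only preparation is that one matrix
is unitriangular; this is what remains of the induction in \cite{Yu}. The
argument needs no quotient complex and no Nakayama lemma, and it constructs
no homotopy, chain projection or perturbation series. It works whether or not
$\tilde K$ is acyclic.

The ideas involved have precedents in other subjects. Rumin \cite{Ru} cuts a
subcomplex out of the de Rham complex by two equations of the same form (see
also \cite{GT,Tr}), and a similar intersection of kernels occurs in
\cite[Section 2]{Tc}. Moving a chain into such a subcomplex by adding a
boundary is familiar from Bernstein--Gelfand--Gelfand sequences \cite{CSS}.
An invertible block of the differential is also the starting point of
Gaussian elimination for complexes \cite[Theorem 15]{RS}. We use no result
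from these works.

The hypothesis of the main theorem is the condition on the lattice, so a
complete proof has to include the acyclicity criterion. We prove it in
section 2 (Theorem \ref{taylor}). There the Buchsbaum--Eisenbud criterion,
the Fitting ideals and the Nullstellensatz used in \cite{Yu} are replaced by
one long exact sequence. Section 3 contains the proof of the main theorem. A
reader who is willing to assume that $\tilde K$ is acyclic needs only
Definition \ref{def} and the notation before it. Section 4 gives two examples.

\section{Taylor complex}

Let $k$ be any field, $S=k[x_1,\ldots,x_n]$ and $\m=(x_1,\ldots,x_n)$. Let
$I$ be generated by a set $\A=\{Q_1,\ldots,Q_m\}$ of nonzero homogeneous
polynomials of positive degree. Choose a set $E\subset\m$ of representatives,
up to scalars, of their irreducible factors, and rescale each $Q_i$ to be a
product of elements of $E$. For $\sigma\subset\A$ let $Q_\sigma$ be the least
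common multiple of $\sigma$, normalized in the same way, with
$Q_\emptyset=1$. The $Q_\sigma$ form a lattice $D$. We write $P\le Q$ if $P$
divides $Q$, and $P<Q$ if moreover $P\ne Q$.

Let $K$ be the complex of $k$-spaces with basis the subsets
$\sigma\subset\A$, placed in degree $|\sigma|$, and with the simplicial
differential
$$d\{Q_{i_1},\ldots,Q_{i_p}\}=\sum_{j=1}^p(-1)^{j-1}
\{Q_{i_1},\ldots,Q_{i_p}\}\setminus\{Q_{i_j}\}\qquad(i_1<\cdots<i_p).$$
A $k$-linear map and its $S$-linear extension are denoted by the same letter.

\begin{definition}
\label{def}
The Taylor complex $\tilde K$ is the subcomplex of $(K\otimes_kS,d)$ freely
generated over $S$ by the elements $e_\sigma=Q_\sigma\sigma$.
\end{definition}

This is the usual Taylor complex, since
$de_\tau=\sum\pm(Q_\tau/Q_\sigma)e_\sigma$, summed over the facets $\sigma$
of $\tau$. In particular $H_0(\tilde K)=S/I$.

For $G\subset E$ let $J(G)$ be the ideal generated by $G$, and let
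$\psi_G(Q)$ be the largest divisor of $Q\in D$ that is a product of elements
of $G$. The set $G$ is {\it saturated} if no element of $E\setminus G$ has a
power in $J(G)$. For $P\in\psi_G(D)\setminus\{1\}$ put
$$D(G,<P)=\{Q\in D\setminus\{1\}\mid\psi_G(Q)<P\}.$$
Yuzvinsky's condition for $G$ is
\begin{equation}
\label{cond}
\tilde H_p(D(G,<P))=0\quad\text{for all }P\in\psi_G(D)\setminus\{1\}
\text{ and }p\ge\depth J(G)-1.
\end{equation}
Here $\tilde H_p$ is the reduced homology over $k$ of the order complex. (The
exclusions $Q\ne1$ and $P\ne1$ are implicit in \cite{Yu}.)

We use three standard facts. For a prime $\p\subset S$ of height $h$, the
ideal $\p S_\p$ is generated by a regular sequence of length $h$; and the
depth of a proper ideal of $S$ equals its height \cite[Chapter 2]{BH}.
Monotone maps $u,v$ of posets with $u\le v$ induce homotopic maps of order
complexes \cite[1.3]{Qu}. We put $\kappa(\p)=S_\p/\p S_\p$.

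Filter $K$ by $\deg\psi_G(Q_\sigma)$ and let $K_G$ be the associated graded
complex. It has the same basis as $K$, and its differential keeps those terms
$\pm\sigma$ of $d\tau$ for which $\psi_G(Q_\sigma)=\psi_G(Q_\tau)$. Parts (i)
and (iii) of the next lemma are adapted from \cite[Lemmas 2.2, 2.3]{Yu}.

\begin{lemma}
\label{fibre}
(i) Condition \eqref{cond} holds if and only if $H_i(K_G)=0$ for all
$i>\depth J(G)$.

(ii) If $G\subset G'\subset E$ and $H_i(K_{G'})=0$, then $H_i(K_G)=0$.

(iii) For every prime $\p$ we have
$\tilde K\otimes_S\kappa(\p)\cong K_{E\cap\p}\otimes_k\kappa(\p)$.
\end{lemma}

\proof
(i) The complex $K_G$ is the direct sum, over $P\in\psi_G(D)$, of the
complexes $K_{G,P}$ spanned by the $\sigma$ with $\psi_G(Q_\sigma)=P$. Since
$\psi_G$ preserves least common multiples, the $\sigma$ with
$\psi_G(Q_\sigma)\le P$ form a full simplex. Hence $K_{G,1}$ has no homology
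in positive degrees. If $P\ne1$, the simplex has a vertex and so is acyclic.
The exact sequence of a pair then gives
$H_i(K_{G,P})\cong\tilde H_{i-2}(\Gamma)$, where
$\Gamma=\{\sigma\mid\psi_G(Q_\sigma)<P\}$. Consider the monotone maps
$\sigma\mapsto Q_\sigma$ and $Q\mapsto\{Q_j\mid Q_j\le Q\}$ between the
nonempty faces of $\Gamma$ and $D(G,<P)$. One composite is the identity, and
the other sends each face to a face containing it. So $\Gamma$ is homotopy
equivalent to $D(G,<P)$, and (i) follows with $i=p+2$.

(ii) The filtration of $K_G$ by $\deg\psi_{G'}(Q_\sigma)$ is finite, and its
associated graded complex is $K_{G'}$.

(iii) Put $G=E\cap\p$. The elements $\psi_G(Q_\sigma)\sigma$ differ from the
$e_\sigma$ by units of $S_\p$, so they form a basis of $\tilde K_\p$. In this
basis the nonzero entries of $d$ are $\pm\psi_G(Q_\tau)/\psi_G(Q_\sigma)$.
Such an entry is $\pm1$ if $\psi_G(Q_\sigma)=\psi_G(Q_\tau)$ and lies in $\p$
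otherwise. \qed

\medskip
The second lemma is the standard computation behind the Auslander--Buchsbaum
formula (cf.\ \cite{FI}).

\begin{lemma}
\label{socle}
Suppose that $H_i(\tilde K)=0$ for $i>s$, and let $\p$ be a prime of height
$h$. Then $H_i(\tilde K\otimes\kappa(\p))=0$ for $i>s+h$, and
$$H_{s+h}(\tilde K\otimes\kappa(\p))\cong
\{z\in H_s(\tilde K)_\p\mid\p z=0\}.$$
\end{lemma}

\proof
Let $F$ be a complex with no homology above degree $r$, and let $t$ be a
nonzerodivisor on its terms. By the long exact sequence of
$0\to F\xrightarrow{t}F\to F/tF\to0$, the complex $F/tF$ has no homology
above degree $r+1$, and $H_{r+1}(F/tF)$ is the kernel of $t$ on $H_r(F)$.
Starting from $F=\tilde K_\p$, apply this in turn to the $h$ members of a
regular sequence generating $\p S_\p$. \qed

\begin{theorem}[Yuzvinsky]
\label{taylor}
The complex $\tilde K$ resolves $S/I$ if and only if \eqref{cond} holds for
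every saturated $G\subset E$. In that case \eqref{cond} holds for every
$G\subset E$.
\end{theorem}

\proof
Suppose that $\tilde K$ is a resolution, and let $G\subset E$. Choose a prime
$\p\supset J(G)$ of height $h=\depth J(G)$. Lemma \ref{socle} with $s=0$ and
Lemma \ref{fibre}(iii) give $H_i(K_{E\cap\p})=0$ for $i>h$. As
$G\subset E\cap\p$, parts (ii) and (i) of Lemma \ref{fibre} give
\eqref{cond}.

Suppose that $\tilde K$ is not a resolution. Let $s>0$ be the largest integer
with $H_s(\tilde K)\ne0$, let $\p$ be an associated prime of this module, and
let $h$ be its height. Put $G=E\cap\p$. Since $J(G)\subset\p$, the set $G$ is
saturated and $\depth J(G)\le h$. Lemmas \ref{socle} and \ref{fibre}(iii)
give $H_{s+h}(K_G)\ne0$, so \eqref{cond} fails by Lemma \ref{fibre}(i). \qed

\section{Minimal resolution}

We start from the same data as \cite[Section 4]{Yu}. For $Q\in D$ let $K(Q)$
be the span of the $\sigma$ with $Q_\sigma=Q$. Let $\partial$ be the part of
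$d$ that preserves every $K(Q)$. Then $\partial^2=0$ and
\begin{equation}
\label{lower}
(d-\partial)K(Q)\subset\bigoplus_{P<Q}K(P),\qquad\text{hence}\qquad
(d-\partial)\tilde K\subset\m\tilde K.
\end{equation}
For each $Q$ choose any decomposition into graded subspaces
$$K(Q)=B(Q)\oplus H'(Q)\oplus B'(Q)$$
in which $B(Q)$ is the image and $B(Q)\oplus H'(Q)$ is the kernel of
$\partial$ on $K(Q)$. Thus $\partial$ maps $B'(Q)$ isomorphically onto
$B(Q)$. For $V=B,H',B'$ put $V=\bigoplus_QV(Q)$ and
$\tilde V=\bigoplus_QV(Q)\otimes QS$, so that
$$K=B\oplus H'\oplus B',\qquad
\tilde K=\tilde B\oplus\tilde H'\oplus\tilde B'.$$
Let $\beta$ and $\pi$ be the projections of $K$ onto $B$ and $H'$. Their
$S$-linear extensions project $\tilde K$ onto $\tilde B$ and $\tilde H'$.

\begin{lemma}
\label{triangular}
The maps $\beta d:B'\to B$ and $\beta d:\tilde B'\to\tilde B$ are bijective.
\end{lemma}

\proof
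Take a basis $b_1,\ldots,b_r$ of $B'$ with $b_i\in B'(P_i)$ and
$\deg P_1\le\cdots\le\deg P_r$. The elements $c_i=\partial b_i\in B(P_i)$
form a basis of $B$, and \eqref{lower} gives
$$\beta d(b_i)=c_i+\sum_{P_j<P_i}\lambda_{ij}c_j\qquad(\lambda_{ij}\in k).$$
So the matrix of the first map is unitriangular. In the bases $P_ib_i$ and
$P_ic_i$, the second map has the same matrix with $\lambda_{ij}$ replaced by
$\lambda_{ij}P_i/P_j\in S$. \qed

\medskip
For $a\in H'$ and $b\in B'$, the condition $d(a+b)\in H'\oplus B'$ means
\begin{equation}
\label{equation}
\beta db=-\beta da.
\end{equation}
By Lemma \ref{triangular} this has a unique solution $b=f(a)$. The graded
linear map $f:H'\to B'$ is therefore the map of \cite[Lemma 4.1]{Yu}. Its
graph $M$ is the common kernel of $\beta$ and $\beta d$, hence a subcomplex
of $K$. Yuzvinsky's complex is the homogenization of $M$,
$$\tilde M=(1+f)\tilde H'\subset K\otimes S,$$
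generated by the elements $Q(a+f(a))$ with $a\in H'(Q)$. It is a graded free
module, being isomorphic to $\tilde H'$ through $1+f$, with inverse $\pi$.

\begin{lemma}
\label{kernel}
$\tilde M=\{x\in\tilde K\mid\beta x=0,\ \beta dx=0\}$.
\end{lemma}

\proof
The right side consists of the sums $a+b$ with $a\in\tilde H'$ and
$b\in\tilde B'$ that satisfy \eqref{equation}. For each $a\in\tilde H'$ this
equation has a solution in $\tilde B'$ by Lemma \ref{triangular}, and its
only solution in $B'\otimes S$ is $f(a)$. \qed

\begin{theorem}
\label{minimal}
For every $\A$ and every choice of the decompositions, $\tilde M$ is a
subcomplex of $\tilde K$, the inclusion induces an isomorphism in homology,
and $d\tilde M\subset\m\tilde M$. Consequently $\tilde M$ is a minimal free
resolution of $S/I$ if and only if \eqref{cond} holds for every saturated
$G\subset E$.
\end{theorem}

\proof
By Lemma \ref{kernel} and $d^2=0$, the module $\tilde M$ is a subcomplex.

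Let $y\in\tilde K$ satisfy $dy\in\tilde M$. By Lemma \ref{triangular} there
is $b\in\tilde B'$ with $\beta db=\beta y$. Both $\beta$ and $\beta d$ kill
$y-db$, so $y-db\in\tilde M$. The case $dy=0$ shows that
$H_*(\tilde M)\to H_*(\tilde K)$ is surjective, and the equality
$dy=d(y-db)$ shows that it is injective.

If $x\in\tilde M$, then $dx\in\tilde M$. Using $\pi\partial=0$ and
\eqref{lower}, we get
$$dx=(1+f)\pi dx=(1+f)\pi(d-\partial)x\in(1+f)\m\tilde H'=\m\tilde M.$$
The last assertion now follows from Theorem \ref{taylor}. \qed

\begin{remark}
\rm The proof never uses that $H'(Q)$ consists of cycles. Any graded
complement of $B(Q)\oplus B'(Q)$ in $K(Q)$ will do. In particular both $B'$
and $H'$ may be chosen to be spanned by subsets of $\A$.
\end{remark}

\section{Examples}

{\bf Example 4.1.} We apply section 3 to $\A=\{xy,xz,yu,uv\}$, which is
\cite[Example 4.2]{Yu}. Denote subsets of $\A$ by their indices. We have
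$$\partial[123]=[23],\qquad\partial[134]=-[14],\qquad
\partial[1234]=[124]+[234],$$
and $\partial$ kills the other subsets. Let $B'$ be spanned by
$[123],[134],[1234]$, and let $H'$ be spanned by the empty set, the
singletons and $[12],[13],[24],[34],[124]$. Since
$\beta d[124]=-[14]=\beta d[134]$, we get $f[124]=-[134]$, while $f$ vanishes
in lower degrees. So $\tilde M_3$ is generated by
$xyzuv([124]-[134])=e_{124}-ze_{134}$, and
$$d(e_{124}-ze_{134})=uv\,e_{12}-zv\,e_{13}+y\,e_{24}-xz\,e_{34}.$$
The factor $z$ is necessary, because $d(e_{124}-e_{134})$ contains the term
$(1-z)e_{14}$ and so is not in $\tilde M_2$. This is why the submodule
generated by $M$ in \cite{Yu} has to be understood as the homogenization of
$M$.

\medskip
\noindent{\bf Example 4.2.} This example explains the role of Lemma
\ref{fibre}(ii). Let $\A=\{x^2,y^2,xw-yz\}$ and $G=\{x,xw-yz\}$. Then
$J(G)=(x,yz)$ and $G$ is saturated, but the minimal prime $(x,y)$ of $J(G)$
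contains all of $E$. So the points at which exactly the members of $G$ vanish
are not dense in the variety of $J(G)$. The proof of \cite[Theorem 2.4]{Yu}
appeals to this density. Lemma \ref{fibre}(ii) lets us do without it.

\end{document}
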